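\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\hat H_{\mathbb R}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Toda lattice and integral cohomology]{Toda lattice and the integral cohomology of toric varieties for real split semisimple Lie algebras}
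\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The compactified isospectral manifold of the indefinite Toda lattice on a real split semisimple Lie algebra is the real toric variety of the Weyl chambers. For every root system we determine its integral homology as a module over the Weyl group, and its integral cohomology ring. All torsion has order two. Modulo torsion the homology is generated by embedded tori, and it is built from induced descent representations which are read off from an extended Dynkin diagram. In particular we obtain, without computer calculation, the integral homology in types $E_7$ and $E_8$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is about the integral homology and cohomology of a manifold $\HH$ attached to a real split semisimple Lie algebra $\g$ of rank $l$. The manifold can be approached from two sides. One is the Toda lattice with signs,
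\[
\frac{d^2f_i}{dt^2}=\epsilon_i\exp\Bigl(-\sum_{j=1}^l C_{i,j}f_j\Bigr),\qquad \epsilon_i=\pm1,
\]
where $(C_{i,j})$ is the Cartan matrix. Casian and Kodama \cite{CK} compactify a level set with real regular spectrum by adding the subsystems and the blow-up points, and they identify the result with a smooth completion $\HH$ of a split Cartan subgroup. From the other side, $\HH$ is the real locus of the toric variety whose fan consists of the Weyl chambers. We work with this second description.

The Weyl group $W$ acts on $\HH$. Theorem 1.2 of \cite{CK} expresses the $\Z[W]$-module $H_*(\HH;\Z)$ as the homology of a chain complex of colored Dynkin diagrams, and that homology is evaluated there in types $A_1$ and $A_2$. Later work has proceeded one type at a time:
\begin{itemize}
\item[a)] The rational Betti numbers were found by Henderson \cite{Hen} in type $A$, by Choi, Park and Park \cite{CPP} in type $B$, and by Choi, Kaji and Park \cite{CKP} in types $C$ and $D$. The exceptional types were treated by computer, by Cho, Choi and Kaji \cite{CCK} and, for $E_7$ and $E_8$, by Choi, Yoon and Yu \cite{CYY}.
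\item[b)] With a theorem of Cai and Choi \cite{CC}, these works give the integral homology groups outside $E_7$ and $E_8$. Those two cases are posed as Question 1.2 of \cite{CKP}, and \cite{CYY} gives their ranks.
\item[c)] The rational representations of $W$ are known in types $A$ and $B$ \cite{Hen,CCK}.
\item[d)] The rational cohomology ring is known in type $A$ by Choi and Yoon \cite{CY}, and in type $B$ by Yoon \cite{Yo}.
\end{itemize}
There are also general formulas for the cohomology ring of a real toric manifold, due to Choi and Park \cite{CP2}, Franz \cite{Fr} and Fan \cite{Fa}. They are stated in terms of complexes built from the fan, whose cohomology remains to be computed in any given case.

Here we determine the $\Z[W]$-module and the ring for all types and over $\Z$. As in \cite{Su,CP1,CC}, the problem splits according to the classes $\omega$ of the root lattice modulo $2$. The new observation is that the piece belonging to $\omega$ is governed by an arrangement of subspaces which is a union of faces for a \emph{smaller} reflection group, the stabilizer of $\omega$. For that group the arrangement is given by one or two sets of simple roots.

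\subsection{Main Theorems}

Let $Q$ be the root lattice and $\bar Q=Q/2Q$. If $\Gamma$ is a base of a root subsystem, write $W_\Gamma$ for its Weyl group, and put $z_J=\sum_{y\in W_J}\det(y)\,y$ for $J\subset\Gamma$. For $I\subset\Gamma$ let
\begin{equation}\label{eR}
R(\Gamma,I)=\Z[W_\Gamma]\,z_I\Big/\sum_{\alpha\in\Gamma\setminus I}\Z[W_\Gamma]\,z_{I\cup\{\alpha\}} .
\end{equation}
This is an integral form of Solomon's descent representation \cite{So}. It is free over $\Z$, and its rank is the number of elements of $W_\Gamma$ with descent set $I$. For simple $\g$, Definition \ref{Dpairs} attaches to each $W$-orbit in $\bar Q$ one or two \emph{admissible pairs} $(\Gamma,I)$ of subdiagrams of an extended Dynkin diagram. They are listed in Tables \ref{T1} and \ref{T2}.

\begin{thm}\label{A}
The torsion subgroup of $H_*(\HH;\Z)$ is annihilated by $2$. If $\g$ is simple, there is an isomorphism of $\Z[W]$-modules
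\[
H_k(\HH;\Z)/\Tors\ \cong\bigoplus_{\substack{(\Gamma,I)\ \mathrm{admissible}\\ |I|=k}}\Ind_{W_\Gamma}^{W}R(\Gamma,I),
\]
except in type $G_2$ with $k=1$, where the left side is an extension of one of the two summands by the other.
\end{thm}

For semisimple $\g$ the homology modulo torsion is the tensor product of the modules for the simple factors. The integral groups for $E_7$ and $E_8$ are given in Corollary \ref{CE}.

The next theorem describes the whole module, torsion included. Let $P$ be the convex hull of $W\rho$, where $\rho$ is the half sum of the positive roots. Its edges are roots. A face $G$ of $P$ determines a submanifold $X_G\subset\HH$, and a subspace $\bar Q_G\subset\bar Q$ spanned by the edges of $G$. We call a face $F$ a \emph{cube} if its edges at a vertex are pairwise orthogonal, and we write $\omega_F\in\bar Q$ for the sum of these edges. Then $X_F$ is a torus.

A pair $(G,\omega)$ with $\omega\in\bar Q_G$ is \emph{elementary} if the least dimension of a face $F\subset G$ with $\omega\in\bar Q_F$ is $\dim G-1$. These facets $F$ are then the cubical facets of $G$ with $\omega_F=\omega$. The elementary pairs are products of a cube with one of a few polytopes of dimension at most three (Proposition \ref{Pelem}). We write $[G:F]$ for the incidence number of oriented faces.

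\begin{thm}\label{B}
Let $\g$ be semisimple. The group $H_k(\HH;\Z)$ has generators $[F]=-[-F]$, indexed by the oriented $k$-dimensional cubes of $P$, and $t_G$, indexed by the $(k+1)$-dimensional faces of $P$. A complete set of relations is:
\begin{enumerate}
\item[(i)] $2t_G=0$ for all $G$, and $t_G=0$ if $G$ is a cube;
\item[(ii)] $\sum t_G=0$ for every $(k+2)$-dimensional face $E$ and every $\omega\in\bar Q_E$, the sum being over the facets $G$ of $E$ with $\omega\in\bar Q_G$;
\item[(iii)] $\sum[G:F]\,[F]=t_G$ for every elementary pair $(G,\omega)$ with $\dim G=k+1$, the sum being over the cubical facets $F$ of $G$ with $\omega_F=\omega$.
\end{enumerate}
Here $[F]$ is the class of the torus $X_F$, and $t_G$ is the integral Bockstein of the mod $2$ class of $X_G$. The Weyl group acts by $w[F]=[wF]$ and $wt_G=t_{wG}$.
\end{thm}

Let $\RR^k$ be the group of integer valued functions $f$ on oriented $k$-dimensional cubes such that $f(-F)=-f(F)$ and $\sum[G:F]f(F)=0$ for every sum in (iii). These groups form a graded ring under the shuffle product (\ref{eprod}). Let $S$ be the mod $2$ cohomology ring of $\HH$ in its standard presentation (\ref{eS}), with the derivation $\delta$ that squares each generator. An element $\xi\in S^k$ has a value $\xi(F)\in\F_2$ on each $k$-dimensional cube, given by the determinant (\ref{edet}).

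\begin{thm}\label{C}
Let $\g$ be semisimple. There are $W$-equivariant isomorphisms of graded rings $H^*(\HH;\Z)/\Tors\cong\RR$ and
\[
H^*(\HH;\Z)\cong\bigoplus_k\bigl\{(f,\xi)\in\RR^k\times S^k:\ \delta\xi=0,\ \ f(F)\equiv\xi(F)\bmod 2\ \text{ for all }F\bigr\}.
\]
\end{thm}

In types $A$ and $B$, rational counterparts of the generators $[F]$ and of the sums in (iii) appear in \cite{CY,Yo}, in the language of permutations and signed permutations.

\subsection{Outline of the paper}

In \S\ref{S2} we illustrate the theorems in two small cases, and in \S\ref{S3} we fix notation and a cell decomposition of $\HH$. In \S\ref{S4} we compare the cellular chains with a complex $\CC$ which splits over $\bar Q$.

In \S\ref{S5} we attach a subspace arrangement to each summand and describe it by an extended Dynkin diagram. Theorem \ref{A} is proved in \S\ref{S6}, Theorem \ref{B} in \S\ref{S7}, and Theorem \ref{C} in \S\ref{S8}.

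\section{Examples of $\mathfrak{sl}(l+1,\R)$, $l=2,3$}\label{S2}

\subsection{The example of $\mathfrak{sl}(3,\R)$}

Here $P$ is a hexagon. Orient its edges $e_1,\dots,e_6$ cyclically. The three nonzero elements of $\bar Q$ are the classes of the positive roots, and each forms an elementary pair with $P$. Theorem \ref{B} gives
\[
H_1=\bigl\langle\,[e_1],\dots,[e_6],\,t_P\ \big|\ 2t_P=0,\ \ [e_i]+[e_{i+3}]=t_P\,\bigr\rangle\cong\Z^3\oplus\Z/2 .
\]
Modulo torsion this is induced from the sign character of a reflection subgroup of order two. There is no two-dimensional cube, so $H_2=0$. This agrees with \cite[\S2]{CK}.

\subsection{The example of $\mathfrak{sl}(4,\R)$}

Now $P$ has six square facets and eight hexagonal ones. The group $H_2$ is generated by six tori and $t_P$. The relations say that $2t_P=0$ and that the tori, oriented as parts of $\partial P$, add up to $t_P$. So $H_2\cong\Z^5\oplus\Z/2$.

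The hexagons fall into four parallel pairs. If $y_i$ is the sum of the two elements $t_G$ in the $i$th pair, the relations (ii) for $k=1$ reduce to $y_1=y_2=y_3=y_4$. The torsion of $H_1$ is therefore $(\Z/2)^5$.

The group $\RR^1$ has a basis $f_\alpha$ indexed by the six positive roots. The function $f_\alpha$ equals $1$ on the edges with direction $\alpha$ and vanishes on the edges not parallel to $\alpha$. The product $f_\alpha f_\beta$ is nonzero only when $\alpha\perp\beta$, so products span a subgroup of rank $3$ in $\RR^2\cong\Z^5$.

\section{Notation, the polytope $P$}\label{S3}

\begin{notation}
Let $\h$ be a split Cartan subalgebra, $\Delta\subset\h'$ the root system, and $\Pi=\{\alpha_1,\dots,\alpha_l\}$ a base, numbered as in \cite{Bo}.
\begin{itemize}
\item $\check\alpha\in\h$ is the coroot of $\alpha$, and $C_{i,j}=\langle\alpha_i,\check\alpha_j\rangle$.
\item $\varpi_i$ and $\check\varpi_i$ are the fundamental weights and coweights.
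\item For a set $J$ of roots, $L_J=\{h\in\h:\langle\alpha,h\rangle=0\text{ for all }\alpha\in J\}$.
\item For $y\in W_\Gamma$, the descent set is $D(y)=\{\alpha\in\Gamma: y\alpha\text{ is negative relative to }\Gamma\}$.
\end{itemize}
\end{notation}

The polytope $P$ is simple. Its faces are the convex hulls $F$ of the sets $wW_J\rho$ with $J\subset\Pi$. For such a face let $\Delta_F$ be the set of roots parallel to $F$. It is a root system with base $wJ$, and each of its bases occurs as the set of edges at a vertex of $F$. The lattice $Q_F=\Z\Delta_F$ is a direct summand of $Q$, so $\bar Q_F=Q_F/2Q_F$ is a subspace of $\bar Q$. The relatively open normal cone of $F$ is an open subset of $L_F:=L_{\Delta_F}$.

We use the following standard fact \cite[VI.1.7]{Bo}: the intersection of a root system having base $\Gamma$ with a linear subspace is $W_\Gamma$-conjugate to the subsystem generated by a subset of $\Gamma$. In particular the intersections of $\Delta$ with subspaces are exactly the systems $\Delta_F$.

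In \cite[\S7]{CK} the manifold $\HH$ is covered by copies of $\R^l$, one for each $w\in W$, with the characters of $w\alpha_1,\dots,w\alpha_l$ as coordinates. These are the affine charts of the real toric variety with character lattice $Q$ and polytope $P$. From now on we write $X=\HH$. Put $\DD_F=\Hom(Q_F,\{\pm1\})$ and $\DD=\DD_P$. The moment map gives a $W$-equivariant homeomorphism
\[
X\cong(\DD\times P)/\!\sim,
\]
where $(g,p)\sim(g',p)$ if $g$ and $g'$ agree on $Q_F$ for the smallest face $F$ containing $p$; see \cite[Ch.~11, \S5]{GKZ} and \cite{DJ}. The preimage of a face $F$ is the closed submanifold $X_F$.

Thus $X$ has cells $(g,F)$ with $g\in\DD_F$, oriented by orienting $F$. In the cellular chain complex $C_*(X)$ we have
\[
\partial(g,F)=\sum_{F'}[F:F']\,(g|_{Q_{F'}},F'),\qquad w(g,F)=(wg,wF).
\]
If $F$ is a cube with edges $e_1,\dots,e_k$ at a vertex, then $X_F$ is the product of the circles $X_{e_j}$. We orient this torus by its cell $(1,F)$.

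\section{The chain complex $\CC$}\label{S4}

This section is a form of the theorem of Cai and Choi \cite{CC}, and the idea of comparing $C_*(X)$ with a complex whose differential has been doubled is theirs. We include a proof because we need an explicit equivariant map.

\begin{defn}
For $\omega\in\bar Q$, the faces $F$ with $\omega\notin\bar Q_F$ form a subcomplex of $P$. Let $\CC^\omega$ be the cellular chain complex of $P$ relative to this subcomplex. It has a basis of symbols $(F,\omega)$ with $\omega\in\bar Q_F$, and differential
\[
d(F,\omega)=\sum_{F':\ \omega\in\bar Q_{F'}}[F:F']\,(F',\omega).
\]
Let $\CC=\bigoplus_\omega\CC^\omega$, with the action $w(F,\omega)=(wF,w\omega)$, and define
\[
\Psi:\CC\to C_*(X),\qquad \Psi(F,\omega)=\sum_{g\in\DD_F}g(\omega)\,(g,F).
\]
\end{defn}

The map $\Psi$ is $W$-equivariant. If $F'$ is a facet of $F$, the restriction $\DD_F\to\DD_{F'}$ is onto with kernel $\{1,\kappa\}$, and $\kappa(\omega)=1$ exactly when $\omega\in\bar Q_{F'}$. Hence
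\begin{equation}\label{e2d}
\partial\Psi=2\Psi d .
\end{equation}
For a cube $F$ the element $(F,\omega_F)$ is a cycle, and $\Psi(F,\omega_F)$ is the fundamental cycle of $X_F$.

Fix a generic antidominant linear function on $P$, and list the vertices $v_1,v_2,\dots$ in increasing order. Filter $\CC$ and $C_*(X)$ by the subcomplexes $\CC^{(m)}$ and $C_*(X)^{(m)}$ which involve only faces with highest vertex among $v_1,\dots,v_m$. Let $D_m$ be the set of descending edges at $v_m$, regarded as roots. If $v_m=w\rho$, then $|D_m|=|D(w)|$. Since $P$ is simple, the faces with highest vertex $v_m$ are the faces $F_{m,J}$ spanned by the subsets $J\subset D_m$. Put $\omega_J=\sum_{\beta\in J}\beta\in\bar Q$ and $b_m=(F_{m,D_m},\omega_{D_m})$.

\begin{prop}\label{PM}
There is a subcomplex $\MM\subset\CC$ with a homogeneous basis $c_m\in b_m+\CC^{(m-1)}$, one element for each vertex, such that the inclusion $(\MM,d)\to(\CC,d)$ and the map $\Psi:(\MM,2d)\to(C_*(X),\partial)$ are quasi-isomorphisms.
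\end{prop}

\begin{proof}
The quotient $\CC^{(m)}/\CC^{(m-1)}$ is the direct sum over $T\subset D_m$ of the complexes spanned by the $(F_{m,J},\omega_T)$ with $T\subset J\subset D_m$. Each of these is, up to a shift, the augmented chain complex of the simplex on $D_m\setminus T$. It is acyclic unless $T=D_m$. So the homology of the quotient is $\Z$, generated by $b_m$.

Suppose that $c_1,\dots,c_{m-1}$ span a subcomplex $\MM^{(m-1)}$ whose inclusion in $\CC^{(m-1)}$ is a quasi-isomorphism. Since $db_m$ is a cycle of $\CC^{(m-1)}$, we can write $db_m=z+du$ with $z\in\MM^{(m-1)}$ and $u\in\CC^{(m-1)}$. Put $c_m=b_m-u$. Then $\MM^{(m)}=\MM^{(m-1)}\oplus\Z c_m$ is a subcomplex, and its inclusion in $\CC^{(m)}$ is a quasi-isomorphism by the five lemma. This constructs $\MM$.

The quotient $C_*(X)^{(m)}/C_*(X)^{(m-1)}$ is the tensor product of $|D_m|$ copies of the complex $\Z e_+\oplus\Z e_-\to\Z$, in which $e_+$ and $e_-$ are sent to the same generator. Its homology is $\Z$, generated by $\bigotimes(e_+-e_-)$, which is the image of $\pm\Psi(c_m)$. By (\ref{e2d}), $\Psi$ is a filtered chain map from $(\MM,2d)$ to $C_*(X)$. It is a quasi-isomorphism on each graded piece, hence a quasi-isomorphism.
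\end{proof}

Let $Z_k$ and $B_k$ be the cycles and boundaries of $(\MM,d)$, and let ${}_2H_k$ be the subgroup of $H_k(X;\Z)$ annihilated by $2$. The proposition gives
\begin{equation}\label{eZB}
H_k(X;\Z)\cong Z_k/2B_k,\qquad {}_2H_k\cong B_k/2B_k .
\end{equation}

\begin{cor}\label{Ccomp}
The map $\Psi$ induces an isomorphism of $\Z[W]$-modules
\[
H_k(\CC)\to H_k(X;\Z)/{}_2H_k .
\]
The dimension $h_k$ of $H_k(X;\F_2)$ is the number of $w\in W$ with $|D(w)|=k$.
\end{cor}

\begin{proof}
By (\ref{e2d}), $\Psi$ sends cycles to cycles, and boundaries to cycles whose class is annihilated by $2$. So the map is defined and equivariant. By Proposition \ref{PM} and (\ref{eZB}) it identifies both sides with $Z_k/B_k$. The second statement holds because $2d$ vanishes modulo $2$.
\end{proof}

\section{Extended Dynkin diagrams and the sets $A_\omega$}\label{S5}

\subsection{The sets $A_\omega$}

For $\omega\in\bar Q$ put
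\[
A_\omega=\bigcup_{F:\ \omega\in\bar Q_F}L_F\ \subset\ \h .
\]
If $L_G\subset L_F$, then $\bar Q_F\subset\bar Q_G$. It follows that the normal cone of $G$ lies in $A_\omega$ if and only if $\omega\in\bar Q_G$. We call a cube $F$ with $\omega_F=\omega$ an \emph{$\omega$-cube}.

\begin{lem}\label{Lmin}
The minimal faces among those with $\omega\in\bar Q_F$ are the $\omega$-cubes. Consequently the maximal subspaces of $A_\omega$ are the $L_F$ with $F$ an $\omega$-cube.
\end{lem}

\begin{proof}
An $\omega$-cube is minimal, because its edges at a vertex are linearly independent modulo $2$. Conversely let $F$ be minimal. Omitting one element from a base of $\Delta_F$ leaves a basis of $Q_{F'}$ for a facet $F'$ of $F$. So $\omega$ is the sum modulo $2$ of every base $\{\beta_j\}$ of $\Delta_F$. In particular $\omega$ is fixed by each reflection $s_{\beta_i}$, which means that
\[
\sum_{j\ne i}\langle\beta_j,\check\beta_i\rangle\equiv0\pmod 2\qquad\text{for all }i.
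\]
A connected Dynkin diagram with more than one node has at least two end nodes, and at most one Cartan integer equal to $-2$. At one of its end nodes the sum above would be $-1$ or $-3$. Hence the $\beta_j$ are pairwise orthogonal, and $F$ is an $\omega$-cube. The last statement follows, since the faces of $F$ realize all the subspaces $L_G\supset L_F$.
\end{proof}

\subsection{The stabilizer of $\omega$}

In the rest of this section $\g$ is simple. Let $\theta$ be the highest short root, all roots being short in types $A,D,E$. Put $\alpha_0=-\theta$ and $\tilde\Pi=\{\alpha_0,\dots,\alpha_l\}$. Let $\Lambda$ be the set of dominant $\lambda\in Q$ with $\langle\lambda,\check\theta\rangle\le2$. Put $\Pi_0=\Pi$, and for $\lambda\ne0$ put
\[
\Pi_\lambda=\{\alpha_0\}\cup\{\alpha_i:\ i\ge1,\ \langle\lambda,\check\alpha_i\rangle=0\}.
\]
This is a proper subset of $\tilde\Pi$. We abbreviate $W_{\Pi_\lambda}$ to $W_\lambda$.

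\begin{lem}\label{Lalc}
The set $\Lambda$ represents the $W$-orbits in $\bar Q$. If $\omega$ is the class of $\lambda\in\Lambda$, then its stabilizer is $W_\lambda$, and $\Pi_\lambda$ is a base of the root system
\[
\Delta_\omega=\{\alpha\in\Delta:\langle\lambda,\check\alpha\rangle\text{ is even}\}.
\]
\end{lem}

\begin{proof}
The group $W\ltimes Q$ acting on $\h'$ is generated by the reflections in the hyperplanes $\langle x,\check\alpha\rangle\in\Z$. The alcove of dominant $x$ with $\langle x,\check\theta\rangle\le1$ meets each orbit exactly once, and the stabilizer of a point of the alcove is generated by the reflections in the walls through it \cite[V.3.3, VI.2]{Bo}. Applied to $\frac12Q$, this gives the first statement.

If $\lambda\neq0$, then $\lambda$ is not in the alcove, since it is in the orbit of $0$. So $\langle\lambda,\check\theta\rangle=2$. In all cases, therefore, the walls through $x=\lambda/2$ are indexed by $\Pi_\lambda$. The reflecting hyperplanes through $x$ correspond to the roots of $\Delta_\omega$, and near $x$ the alcove is a chamber for them. Finally the stabilizer of $x$ projects isomorphically onto the stabilizer of $\omega$ in $W$.
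\end{proof}

Fix $\lambda\in\Lambda$ with class $\omega$. Let $\II_\lambda$ be the family of subsets $I\subset\Pi_\lambda$ which are minimal subject to
\begin{equation}\label{esol}
\sum_{\alpha\in I}\alpha\equiv\lambda\pmod{2Q}.
\end{equation}

\begin{prop}\label{PA}
\begin{enumerate}
\item[(a)] Let $F$ be an $\omega$-cube and $J\subset\Pi_\lambda$, with $L_J\subset L_F$. Then $y\Delta_F=\pm I$ for some $y\in W_J$ and some $I\in\II_\lambda$ contained in $J$.
\item[(b)] We have $A_\omega=\bigcup_{I\in\II_\lambda}\bigcup_{y\in W_\lambda}yL_I$. For $J\subset\Pi_\lambda$, the subspace $L_J$ lies in $A_\omega$ if and only if $J$ contains a member of $\II_\lambda$.
\item[(c)] Each $I\in\II_\lambda$ is the set of edges of an $\omega$-cube at a vertex. In particular its elements are pairwise orthogonal.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be an $\omega$-cube, with $\Delta_F=\{\pm\beta_1,\dots,\pm\beta_k\}$. Then $\langle\sum_j\beta_j,\check\beta_i\rangle=2$ for each $i$, and so
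\begin{equation}\label{ekey}
\Delta_F\subset\Delta_\omega .
\end{equation}

(a) By (\ref{ekey}), $\Delta_F$ is contained in the root system $\Delta_\omega\cap\R J$, which has base $J$. It is the intersection of this system with a subspace. So $y\Delta_F=\pm I$ with $y\in W_J$ and $I\subset J$. Since $y$ fixes $\omega$, the set $I$ satisfies (\ref{esol}). It is minimal because its elements are linearly independent modulo $2$.

(b) If $I\in\II_\lambda$, then $\Delta\cap\R I=\Delta_G$ for a face $G$, and $\omega\in\bar Q_G$. Thus $L_I\subset A_\omega$, and $A_\omega$ is stable under $W_\lambda$. Conversely, by (\ref{ekey}), part (a) applies to every $\omega$-cube with $J=\Pi_\lambda$. With Lemma \ref{Lmin} this proves the formula for $A_\omega$. If $L_J\subset A_\omega$, then $L_J\subset L_F$ for some $\omega$-cube $F$, and (a) shows that $J$ contains a member of $\II_\lambda$. The converse is clear.

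(c) Apply the last argument to $J\in\II_\lambda$. The member of $\II_\lambda$ that it produces must be $J$ itself.
\end{proof}

\subsection{The admissible pairs}

Write $\theta=\sum m_i\alpha_i$, and let $O$ consist of $\alpha_0$ and the $\alpha_i$ with $m_i$ odd. We denote simple roots by their indices. In types $A$ and $B$ we have $O=\tilde\Pi$, and in the other types $O$ is as follows:
\[
\begin{array}{c|c|c|c|c|c|c}
C_l\ (l\ge3)&D_l\ (l\geq 4)&E_6&E_7&E_8&F_4&G_2\\ \hline
0,1,l&0,1,l-1,l&0,1,4,6&0,3,5,7&0,2,5,7&0,1,3&0,2
\end{array}
\]

\begin{lem}\label{Ltwo}
The family $\II_\lambda$ has one member $I_1$, or two members $I_1,I_2$. In the second case they can be numbered so that $I_1\setminus I_2$ consists of a single root $a$. Then $|I_1|<|I_2|$, except in type $G_2$, where $|I_1|=|I_2|=1$.
\end{lem}

\begin{proof}
The family is nonempty by Proposition \ref{PA}(b), since $0\in A_\omega$. The only nonempty subset of $\tilde\Pi$ with sum in $2Q$ is $O$. So exactly two subsets of $\tilde\Pi$ satisfy (\ref{esol}), and their symmetric difference is $O$.

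Suppose both belong to $\II_\lambda$. Then $O\subset\Pi_\lambda$, which excludes types $A$ and $B$, and $O$ is the disjoint union of the nonempty sets $I_1\setminus I_2$ and $I_2\setminus I_1$. This proves the lemma when $|O|\le3$.

In types $D$ and $E$ the set $O$ consists of four orthogonal roots. The element $\mu=\frac12\sum_{\alpha\in O}\alpha$ of $Q$ has the length of a root, so it is a root. It is not an integral combination of $\Pi_\lambda$, so $\mu\notin\Delta_\omega$ and $\langle\lambda,\check\mu\rangle$ is odd. By Proposition \ref{PA}(c), $I_1\cap I_2$ is orthogonal to $O$. Hence
\[
\langle\lambda,\check\mu\rangle\equiv\sum_{\alpha\in I_1}\langle\alpha,\check\mu\rangle=|I_1\setminus I_2|\pmod2 .
\]
The two parts of $O$ therefore have sizes $1$ and $3$.
\end{proof}

\begin{defn}\label{Dpairs}
The \emph{admissible pairs} are the pairs $(\Pi_\lambda,I_1)$ for $\lambda\in\Lambda$, together with the pairs $(\Pi_\lambda\setminus\{a\},I_2)$ for those $\lambda$ for which $I_2$ exists.
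\end{defn}

The pair for $\lambda=0$ is $(\Pi,\emptyset)$. To find the others, let $T$ be the set of simple roots with odd coefficient in $\lambda$. The two solutions of (\ref{esol}) in $\tilde\Pi$ are $T$ and $T\triangle O$, and one keeps those contained in $\Pi_\lambda$.

For example, in type $E_8$ the weight $\varpi_1$ has coefficients $(4,5,7,10,8,6,4,2)$. So $T=\{2,3\}$ and $T\triangle O=\{0,3,5,7\}$. Both lie in $\Pi_{\varpi_1}=\tilde\Pi\setminus\{1\}$, which has type $D_8$, and deleting $a=2$ leaves a diagram of type $A_7$. Tables \ref{T1} and \ref{T2} record the result for all $\lambda\ne0$.

\begin{table}[ht]
\small
\[
\begin{array}{c|l|l|l|l}
&\lambda&\Pi_\lambda&I_1&I_2\\ \hline
A_l&\varpi_k+\varpi_{l+1-k},\ 2k\le l+1&A_{2k-1}A_{l-2k}&\{1-k,3-k,\dots,k-1\}&\\ \hline
B_l&\varepsilon_1+\dots+\varepsilon_r,\ r\le l&B_rB_{l-r}&\{r-1,r-3,\dots\}\cap\Z_{\ge0}&\\ \hline
C_l&2\varepsilon_1&C_l&\{l\}&\\
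&\varepsilon_1+\dots+\varepsilon_{2k},\ 2k\le l&D_{2k}C_{l-2k}&N_k\cup\{p\}&N_k\cup\{1-p,l\}\\ \hline
D_l&2\varepsilon_1&D_l&\{l-1,l\}&\\
&\varepsilon_1+\dots+\varepsilon_{2k},\ 2k\le l&D_{2k}D_{l-2k}&N_k\cup\{p\}&N_k\cup\{1-p,l-1,l\}
\end{array}
\]
\caption{Classical types. Here $k,r\ge1$, $N_k=\{3,5,\dots,2k-1\}$, and $p=0$ or $1$ according as $k$ is odd or even. In type $A_l$ indices are taken modulo $l+1$. The set $I_2$ occurs only for $2k<l$ in type $C_l$, and only for $2k\le l-2$ in type $D_l$. In type $D_l$ with $l$ even there is one more $\lambda$, obtained from the case $2k=l$ by exchanging the nodes $l-1$ and $l$.}\label{T1}
\end{table}

\begin{table}[ht]
\small
\[
\begin{array}{c|l|l|l|l|l|l}
&\lambda&\Pi_\lambda&I_1&I_2&\text{rank for }I_1&\text{rank for }I_2\\ \hline
G_2&\varpi_1&A_1A_1&\{0\}&\{2\}&3\cdot1&6\cdot1\\ \hline
F_4&\varpi_4&A_1B_3&\{0\}&\{1,3\}&12\cdot1&24\cdot11\\
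&\varpi_1&C_4&\{2\}&&3\cdot15&\\ \hline
E_6&\varpi_2&A_1A_5&\{0\}&\{1,4,6\}&36\cdot1&72\cdot61\\
&\varpi_1+\varpi_6&D_5&\{3,5\}&&27\cdot49&\\ \hline
E_7&\varpi_1&A_1D_6&\{0\}&\{3,5,7\}&63\cdot1&126\cdot811\\
&\varpi_6&D_6A_1&\{2,5\}&\{0,2,3,7\}&63\cdot129&2016\cdot61\\
&2\varpi_7&E_7&\{0,2,3\}&&1\cdot28855&\\ \hline
E_8&\varpi_8&A_1E_7&\{0\}&\{2,5,7\}&120\cdot1&240\cdot28855\\
&\varpi_1&D_8&\{2,3\}&\{0,3,5,7\}&135\cdot769&17280\cdot1385
\end{array}
\]
\caption{Exceptional types. The last two columns give the rank of $\Ind_{W_\Gamma}^WR(\Gamma,I)$ as $[W:W_\Gamma]\cdot\operatorname{rank}R(\Gamma,I)$, computed from (\ref{erank}).}\label{T2}
\end{table}

\section{Weyl group action on the homology}\label{S6}

\subsection{Change of reflection group}

For a base $\Gamma$ of a root subsystem, let $P_\Gamma\subset\h'$ be the convex hull of the $W_\Gamma$-orbit of its half sum of positive roots. Thus $P_\Pi=P$. The faces of $P_\Gamma$ correspond to the cosets $yW_J$ with $J\subset\Gamma$, and we call $J$ the \emph{type} of the face. Their relatively open normal cones partition $\h$, and the cone of $yW_J$ is open in $yL_J$.

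Let $A'\subset A$ be closed unions of such cones. The faces whose cones lie in $A\setminus A'$ span a subquotient $C(\Gamma;A,A')$ of the cellular chain complex of $P_\Gamma$. For instance $\CC^\omega=C(\Pi;A_\omega,\emptyset)$. The following standard duality shows that its homology does not depend on $\Gamma$.

\begin{lem}\label{Ldual}
There is an isomorphism $H_*(C(\Gamma;A,A'))\cong H_*(\h\setminus A',\h\setminus A)$, equivariant for the elements of $W_\Gamma$ which preserve $A$ and $A'$. A face whose cone is open in $A$ corresponds to a small disc transverse to that cone.
\end{lem}

\begin{proof}
Let $U_k$ be the open set obtained from $\h\setminus A'$ by removing the cones of codimension greater than $k$ that lie in $A$. Then $U_{-1}=\h\setminus A$ and $U_l=\h\setminus A'$. The difference $U_k\setminus U_{k-1}$ is a closed submanifold of $U_k$, whose components are the cones of codimension $k$ in $A\setminus A'$.

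By the Thom isomorphism, $H_*(U_k,U_{k-1})$ is concentrated in degree $k$, where it is free on small discs transverse to these cones. The conormal space of the cone of $F$ is the direction space of $F$, so an orientation of $F$ orients its disc. The cones cut out on this disc the normal fan of $F$, whose rays correspond to the facets of $F$. The boundary map of the triple $(U_k,U_{k-1},U_{k-2})$ therefore sends the disc of $F$ to the sum of the discs of the facets $F'$ that occur, with coefficients $[F:F']$. So $C(\Gamma;A,A')$ is the cellular complex of this filtration, and it computes $H_*(U_l,U_{-1})$.
\end{proof}

For $I\subset\Gamma$, let $K(\Gamma,I)$ be the quotient of the cellular chain complex of $P_\Gamma$ spanned by the faces of type $J\supset I$. The next lemma goes back to Solomon \cite{So} and Bj\"orner \cite{Bj}.

\begin{lem}\label{LSol}
The homology of $K(\Gamma,I)$ is concentrated in degree $|I|$, where it is isomorphic to $R(\Gamma,I)$. It has a $\Z$-basis consisting of the faces $yW_I$ with $D(y)=I$.
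\end{lem}

\begin{proof}
Order $W_\Gamma$ compatibly with length, and filter the complex by the longest element of each coset. The graded piece at $y$ is spanned by the faces $yW_J$ with $I\subset J\subset D(y)$. It is acyclic unless $D(y)=I$, in which case it is $\Z$ in degree $|I|$. This proves the concentration and gives the basis.

The group $W_J$ acts on the orientation of the face $W_J$ by the determinant. So the chains of degree $|I|$ form the module $\Z[W_\Gamma]z_I$, and the boundary of the face $W_{I\cup\{\alpha\}}$ is $\pm z_{I\cup\{\alpha\}}$. There are no chains of lower degree, and we obtain (\ref{eR}).
\end{proof}

In particular $R(\Gamma,I)$ has character $\sum_{I\subset J\subset\Gamma}(-1)^{|J\setminus I|}\Ind_{W_J}^{W_\Gamma}\det$. Counting descent sets by inclusion and exclusion gives
\begin{equation}\label{erank}
\operatorname{rank}R(\Gamma,I)=\sum_{J\subset I}(-1)^{|I\setminus J|}\,[W_\Gamma:W_{\Gamma\setminus J}] .
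\end{equation}

\subsection{The homology of $\CC^\omega$}

\begin{prop}\label{PH}
Let $\g$ be simple and let $\omega$ be the class of $\lambda\in\Lambda$. If $\II_\lambda=\{I_1\}$, then $H_*(\CC^\omega)$ is the $\Z[W_\lambda]$-module $R(\Pi_\lambda,I_1)$, placed in degree $|I_1|$. Otherwise put $\Gamma=\Pi_\lambda\setminus\{a\}$. There is then an exact sequence of graded $\Z[W_\lambda]$-modules
\[
0\to\Ind_{W_\Gamma}^{W_\lambda}R(\Gamma,I_2)\to H_*(\CC^\omega)\to R(\Pi_\lambda,I_1)\to0,
\]
with the outer terms in degrees $|I_2|$ and $|I_1|$.
\end{prop}

\begin{proof}
By Proposition \ref{PA}(b), $A_\omega$ is a union of cones of $P_{\Pi_\lambda}$. Applying Lemma \ref{Ldual} twice, we may replace $\CC^\omega$ by $K=C(\Pi_\lambda;A_\omega,\emptyset)$. By the same proposition, $K$ is spanned by the faces whose type contains a member of $\II_\lambda$. The first case is now Lemma \ref{LSol}.

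In the second case, a type which contains $I_2$ contains $I_1$ if and only if it contains $a$. The faces of type $J$ with $I_2\subset J\subset\Gamma$ span a subcomplex $K_2$, and
\begin{equation}\label{eK}
K_2\cong\Ind_{W_\Gamma}^{W_\lambda}K(\Gamma,I_2),\qquad K/K_2=K(\Pi_\lambda,I_1).
\end{equation}
By Lemma \ref{LSol} these complexes have homology only in degrees $|I_2|$ and $|I_1|$. The connecting homomorphism vanishes, since $|I_1|-1<|I_2|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For simple $\g$, Lemma \ref{Lalc} gives $\CC=\bigoplus_{\lambda\in\Lambda}\Ind_{W_\lambda}^W\CC^{\lambda\bmod2}$. By Proposition \ref{PH} the homology of $\CC$ is free over $\Z$. Outside type $G_2$ it is the direct sum stated in the theorem, since then $|I_1|\ne|I_2|$. In type $G_2$ it is the stated extension.

For semisimple $\g$, the polytope $P$ is a product and $\CC$ is the tensor product of the complexes of the simple factors. So its homology is again free, and is the tensor product of theirs. In all cases Corollary \ref{Ccomp} shows that $H_k(X;\Z)/{}_2H_k$ is free. Hence ${}_2H_k$ is the whole torsion subgroup, and the quotient is $H_k(\CC)$.
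\end{proof}

We may thus write $H_k(X;\Z)\cong\Z^{\beta_k}\oplus(\Z/2)^{\tau_k}$. Theorem \ref{A} and (\ref{erank}) give $\beta_k$, and the universal coefficient theorem gives $h_k=\beta_k+\tau_k+\tau_{k-1}$. The Eulerian numbers $h_k$ of $E_7$ and $E_8$ are listed in \cite[Remark 3.4]{CCK}. We obtain the answer to \cite[Question 1.2]{CKP}.

\begin{cor}\label{CE}
In types $E_7$ and $E_8$ we have $H_0=\Z$ and $H_k(\HH;\Z)\cong\Z^{\beta_k}\oplus(\Z/2)^{\tau_k}$, with
\[
\begin{array}{c|rr|rr}
k&\beta_k(E_7)&\tau_k(E_7)&\beta_k(E_8)&\tau_k(E_8)\\ \hline
1&63&17572&120&881632\\
2&8127&284270&103815&27350901\\
3&131041&708604&6925200&134746723\\
4&122976&292335&23932800&141568227\\
5&0&17634&0&27454597\\
6&0&1&0&881751\\
7&0&0&0&1
\end{array}
\]
and the higher groups vanish.
\end{cor}

\begin{rem}
The ranks in Table \ref{T2} agree with the machine computations of \cite{CCK,CYY}, which we have not used. For instance, for $\Gamma=E_7$ and $I=\{2,5,7\}$, formula (\ref{erank}) reads
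\[
60480-(20160+4032+12096)+(576+4032+56)-1=28855 .
\]
\end{rem}

\section{Cubes and the corresponding tori}\label{S7}

\subsection{Elementary pairs}

For $\omega\in\bar Q_G$, define the \emph{defect} of $(G,\omega)$ to be the largest codimension in $G$ of a face $F\subset G$ with $\omega\in\bar Q_F$. By Lemma \ref{Lmin}, the defect is zero exactly when $G$ is an $\omega$-cube. The elementary pairs are those of defect one. For such a pair, $d(G,\omega)$ is the sum over the $\omega$-cubes which appears in relation (iii) of Theorem \ref{B}.

\begin{prop}\label{Pelem}
The elementary pairs are those in which $G=G_0\times F_0$ with $F_0$ a cube, $\omega=\omega_0+\omega_{F_0}$ with $\omega_0\in\bar Q_{G_0}$, and one of the following holds:
\begin{enumerate}
\item[(a)] $G_0$ is an edge and $\omega_0=0$;
\item[(b)] $\Delta_{G_0}$ has type $A_2$, $B_2$ or $G_2$, and $\omega_0\ne0$;
\item[(c)] $\Delta_{G_0}$ has type $A_3$ or $B_3$, and $\omega_0$ is the class of its square facets.
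\end{enumerate}
The sum in {\rm(iii)} runs over the products of $F_0$ with, respectively, the two ends of $G_0$, the edges of $G_0$ of class $\omega_0$, or the six or twelve square facets of $G_0$.
\end{prop}

\begin{proof}
The face $G$ is the product of the polytopes of the irreducible components of $\Delta_G$, and the defect is additive over this product. For an irreducible system of rank $l$, the defect of $(P,\omega)$ is $l-|I_1|$ by Proposition \ref{PA}. By Tables \ref{T1} and \ref{T2}, it is zero only for $A_1$ with $\omega\ne0$, and it is one only in the cases listed. In type $A_3$ or $B_3$ the class in question is that of $\alpha_1+\alpha_3$. It is $W$-invariant, so it is the class of every square facet.
\end{proof}

\begin{prop}\label{Pcubes}
The group $H_k(\CC)$ is generated by the cycles $(F,\omega_F)$, where $F$ runs over the $k$-dimensional cubes. The relations among them are generated by the elements $d(G,\omega)$ with $(G,\omega)$ elementary.
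\end{prop}

\begin{proof}
Suppose first that $\g$ is simple. It suffices to treat $\CC^\omega$ for $\omega$ the class of some $\lambda\in\Lambda$. Put $k_i=|I_i|$. By Proposition \ref{PA}, every $\omega$-cube has dimension $k_1$ or $k_2$, and by Proposition \ref{PH} the homology vanishes in all other degrees.

The complex $\CC^\omega$ has no faces of dimension less than $k_1$. So its faces of dimension $k_1$ are $\omega$-cubes, and those of dimension $k_1+1$ have defect at most one. Its homology in degree $k_1$ is the cokernel of $d$, which is the assertion in that degree.

It remains to treat the degree $k_2$ when $k_2>k_1$. Let $A'=\bigcup_{y\in W_\lambda}yL_{I_1}$, which is a union of cones both for $P$ and for $P_{\Pi_\lambda}$. By Proposition \ref{PA}(a), $L_J\subset A'$ if and only if $J\supset I_1$. Let $\CC'=C(\Pi;A_\omega,A')$. This is a subcomplex of $\CC^\omega$ with quotient $C(\Pi;A',\emptyset)$. By Lemma \ref{Ldual} the quotient has the homology of $K(\Pi_\lambda,I_1)$, which is concentrated in degree $k_1$. Hence
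\[
H_{k_2}(\CC')\to H_{k_2}(\CC^\omega)
\]
is an isomorphism.

The cone of a face in $\CC'$ lies in some $yL_{I_2}$, so $\CC'$ has no faces of dimension less than $k_2$. If $G$ belongs to $\CC'$, so does every face $F\subset G$ with $\omega\in\bar Q_F$, because $L_G\subset L_F$. So the faces of $\CC'$ of dimension $k_2$ are $\omega$-cubes, and those of dimension $k_2+1$ have defect at most one. Conversely, every $\omega$-cube $F$ of dimension $k_2$ belongs to $\CC'$, since $L_F$ is maximal in $A_\omega$. Again the homology is a cokernel, and the assertion follows.

For semisimple $\g$, the homology of $\CC$ is the tensor product of the groups just presented. It is therefore generated by products of cubes. The relations are generated by products of cubes with one elementary relation, and these are elementary.
\end{proof}

\subsection{The presentation}

\begin{proof}[Proof of Theorem \ref{B}]
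Let $\mathcal H$ be the abstract group with the given presentation. Let $\mathcal T$ be the abstract group with generators $t_G$ and relations (i) and (ii), and let $\bar{\mathcal H}$ be the cokernel of $\mathcal T\to\mathcal H$.

For every $\omega\in\bar Q_G$, the chain $\Psi(G,\omega)$ reduces modulo $2$ to the fundamental cycle of $X_G$. By (\ref{e2d}), the integral Bockstein of that cycle is
\begin{equation}\label{ebock}
[\Psi d(G,\omega)]\in H_k(X;\Z),
\end{equation}
whatever the choice of $\omega$. Send $t_G$ to this class and $[F]$ to the class of $X_F$. Relation (i) holds, because for a cube $G$ we can take $\omega=\omega_G$. Relation (ii) follows by applying $\Psi$ to $dd(E,\omega)=0$. Relation (iii) is (\ref{ebock}) for an elementary pair. We thus have a $W$-equivariant map $\mathcal H\to H_k(X;\Z)$.

By Proposition \ref{Pcubes}, Corollary \ref{Ccomp} and Theorem \ref{A}, it induces an isomorphism from $\bar{\mathcal H}$ to $H_k(X;\Z)/\Tors$. It remains to show that $\mathcal T$ maps isomorphically onto the torsion subgroup, which is $B_k/2B_k$ by (\ref{eZB}).

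Define $\pi:\CC_{k+1}\to\mathcal T$ by $\pi(G,\omega)=t_G$. It vanishes on boundaries by (ii), and on the cycles $(G,\omega_G)$ by (i). By Proposition \ref{Pcubes} it vanishes on all cycles. Its restriction to $\MM_{k+1}$ therefore factors through $d$, and gives a map
\[
\bar\pi:B_k/2B_k\to\mathcal T .
\]
By (\ref{ebock}), the composite of $\bar\pi$ with $\mathcal T\to B_k/2B_k$ is the identity. So it is enough to prove that $\bar\pi$ is onto.

We show that $t_G\in\pi(\MM_{k+1})$ by induction on the highest vertex $v_m$ of $G$. Write $G=F_{m,J}$. If $J=D_m$, then $t_G-\pi(c_m)$ involves only faces with a lower highest vertex. Otherwise choose $\beta\in D_m\setminus J$, and apply (ii) to $E=F_{m,J\cup\{\beta\}}$ and $\omega=\omega_J$. Among the facets of $E$ through $v_m$, only $G$ occurs in this relation. So $t_G$ is a sum of generators whose faces have a lower highest vertex. This completes the induction.
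\end{proof}

The arguments also give a basis. Let $\g$ be simple. For $\lambda\in\Lambda$, $I\in\II_\lambda$ and $y\in W_\lambda$, choose a face $F(y,I)$ of $P$ whose cone is an open subset of the cone of the face $yW_I$ of $P_{\Pi_\lambda}$. By Proposition \ref{PA}(c) it is a cube.

\begin{cor}
A basis of $H_*(\HH;\Z)/\Tors$ is formed by the tori over the cubes
\[
wF(y,I_1)\ \text{ with }D(y)=I_1,\qquad wF(y,I_2)\ \text{ with }D(y)\setminus\{a\}=I_2 .
\]
Here $\lambda\in\Lambda$, $y\in W_\lambda$, and $w$ runs over representatives of $W/W_\lambda$. The rational homology in degree $k$ is nonzero if and only if there are $k$ pairwise orthogonal simple roots.
\end{cor}

\begin{proof}
Under Lemma \ref{Ldual}, the faces $F(y,I)$ and $yW_I$ correspond to the same transverse disc, up to sign. The elements $y$ with $D(y)\setminus\{a\}=I_2$ are the products $y'y''$, where $y'$ is a minimal representative modulo $W_{\Pi_\lambda\setminus\{a\}}$ and $y''$ is an element of that subgroup with descent set $I_2$. The first statement now follows from Lemma \ref{LSol} and (\ref{eK}). The second follows because the numbers $|I|$ are exactly the dimensions of the cubes of $P$, and every subset of a base is a descent set.
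\end{proof}

\section{The cohomology ring of $\HH$}\label{S8}

\subsection{The rings $\RR$ and $S$}

Let $F$ be a cube, oriented by its edges $e_1,\dots,e_k$ at a vertex. For $J\subset\{1,\dots,k\}$, let $F_J$ be the face spanned by the $e_j$ with $j\in J$, taken in increasing order. For $f\in\RR^p$ and $f'\in\RR^{k-p}$ we set
\begin{equation}\label{eprod}
(ff')(F)=\sum_{|J|=p}\operatorname{sgn}(J,J^c)\,f(F_J)\,f'(F_{J^c}),
\end{equation}
where $\operatorname{sgn}(J,J^c)$ is the sign of the shuffle. The proof below shows that $ff'$ is well defined and lies in $\RR^k$.

For a facet $\Phi$ of $P$, let $n_\Phi$ be its primitive outer normal. It is a $W$-translate of a fundamental coweight. By the theorem of Jurkiewicz \cite{Ju} and Davis and Januszkiewicz \cite[Theorem 4.14]{DJ}, the ring $H^*(X;\F_2)$ is
\begin{equation}\label{eS}
S=\F_2[x_\Phi]\Big/\Bigl(x_{\Phi_1}\cdots x_{\Phi_r}\ \text{ for }\Phi_1\cap\dots\cap\Phi_r=\emptyset,\quad\sum_\Phi\langle\alpha,n_\Phi\rangle x_\Phi\ \text{ for }\alpha\in Q\Bigr).
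\end{equation}
The generator $x_\Phi$ has degree one and is Poincar\'e dual to $X_\Phi$. So $W$ permutes the generators, and $Sq^1$ is the derivation $\delta$ with $\delta x_\Phi=x_\Phi^2$.

Let $e$ be the edge joining $w\rho$ to $ws_{\alpha_i}\rho$. Define $m(\Phi,e)\in\F_2$ by
\[
m(\Phi,e)=\begin{cases}
0&\text{if }\Phi\cap e=\emptyset,\\
1&\text{if }\Phi\cap e\text{ is a vertex},\\
C_{j,i}&\text{if }\Phi\supset e\text{ and }n_\Phi=w\check\varpi_j .
\end{cases}
\]

\begin{lem}\label{Lval}
For a cube $F$ with edges $e_1,\dots,e_k$ at a vertex, the value $\xi(F)$ of $\xi\in S^k$ on the torus $X_F$ is given on monomials by
\begin{equation}\label{edet}
(x_{\Phi_1}\cdots x_{\Phi_k})(F)=\det\bigl(m(\Phi_r,e_s)\bigr)_{1\le r,s\le k}.
\end{equation}
\end{lem}

\begin{proof}
We first check that $x_\Phi$ takes the value $m(\Phi,e)$ on the circle $X_e$. In the first two cases $X_\Phi$ is disjoint from $X_e$, or meets it transversally in one point. In the third case evaluate the linear relation for $\alpha=w\alpha_j$ on $X_e$. The facets meeting $e$ have normals $w\check\varpi_1,\dots,w\check\varpi_l$ and $w(\check\varpi_i-\check\alpha_i)$. Since $j\ne i$, only $w\check\varpi_j$ and the last of these contribute, and the relation gives the value $C_{j,i}$.

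So $x_\Phi$ restricts to $\sum_sm(\Phi,e_s)u_s$ in the exterior algebra $H^*(X_F;\F_2)$, where the $u_s$ are dual to the circles $X_{e_s}$. The formula follows.
\end{proof}

\subsection{Integral cohomology}

\begin{proof}[Proof of Theorem \ref{C}]
For $c\in H^k(X;\Z)$, let $f_c(F)$ be the value of $c$ on $X_F$. By Theorem \ref{B} we have $\Hom(H_k(X;\Z),\Z)=\RR^k$. By the universal coefficient theorem, $c\mapsto f_c$ is then onto $\RR^k$ and its kernel is the torsion subgroup. This subgroup is annihilated by $2$, by Theorem \ref{A}.

The cohomology of the torus $X_F$ is the exterior algebra on the classes $u_j$ dual to the circles $X_{e_j}$. The restriction of $c$ to it is $\sum_Jf_c(F_J)\prod_{j\in J}u_j$. Hence $f_{cc'}$ is the product (\ref{eprod}) of $f_c$ and $f_{c'}$. This proves the first isomorphism.

Let $\bar c\in S$ be the reduction of $c$ modulo $2$. The map $c\mapsto(f_c,\bar c)$ is a $W$-equivariant ring homomorphism. By Lemma \ref{Lval} it takes values in the ring of the theorem. We conclude by the usual argument for spaces whose torsion has exponent two. Note that
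\begin{equation}\label{etors}
\text{a torsion class }c\text{ with }\bar c=0\text{ is zero},
\end{equation}
since $c=2c'$ with $c'$ torsion. This gives injectivity.

Now let $(f,\xi)$ satisfy the conditions of the theorem. The integral Bockstein of $\xi$ is a torsion class with reduction $\delta\xi=0$, so it vanishes by (\ref{etors}). Thus $\xi=\bar c$ for some $c$. The function $f-f_c$ has even values, and half of it still satisfies the linear relations that define $\RR^k$. So $f-f_c=2f_{c'}$ for some $c'$, and $c+2c'$ is mapped to $(f,\xi)$.
\end{proof}

\end{document}
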